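\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Coinv}{\operatorname{Coinv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathbf{f}}

\title{The range of coinvariants of Cantor minimal $\Z^d$-systems\\
and of amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be $\Z^d$ with $d\geq2$, or any countable torsion-free
amenable group which does not embed in $\Q$.
We determine the ordered groups which arise as coinvariants of
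free minimal actions of $\Gamma$ on the Cantor set.
They are the extensions of non-cyclic simple dimension groups
by arbitrary countable torsion abelian groups.
We also extend Matui's computation of the torsion for skew products
to all finite groups and all dimensions.
\end{abstract}

\section{Introduction}

Suppose that a countable group $\Gamma$ acts on a compact metrizable
zero-dimensional space $X$.
The group of coinvariants of the action is
\[ \Coinv(X)=C(X,\Z)/
\langle f-f\circ\gamma:f\in C(X,\Z),\ \gamma\in\Gamma\rangle. \]
It carries the cone $\Coinv(X)^+$ of classes of non-negative functions
and the distinguished element $[1]$.
Our purpose is to decide which ordered groups, and in particular which
torsion subgroups, come from free minimal actions on the Cantor set.

For $\Gamma=\Z$, Herman, Putnam and Skau \cite{HPS} showed that one obtains
exactly the non-cyclic simple dimension groups, so there is no torsion.
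For $\Z^d$, torsion was found in the cohomology of projection tilings
\cite{GHK}.
Matui \cite{M1} then considered skew product extensions of a product of
two Cantor minimal $\Z$-systems by a finite abelian group $G$, and proved that
for non-degenerate cocycles the torsion is $G\wedge G$.
Such groups are finite, and they do not include $\Z_2\times\Z_2$, for instance.
Giordano, Matui, Putnam and Skau \cite{GMPS} proved that
the coinvariants modulo infinitesimals classify minimal $\Z^d$-actions up to
orbit equivalence, and left the range of this invariant open for $d\geq2$.
Putnam \cite{P} asked which ordered groups arise from
Cantor minimal $\Z^d$-systems.
The closest realization theorem known to us is that of
Giordano, Putnam and Skau \cite{GPS}, who construct $\Z^2$-actions with
prescribed first cohomology under a density hypothesis.

We answer both range questions.
Let $\Gamma$ be a countable torsion-free amenable group
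which does not embed in $\Q$.
Take any non-cyclic simple dimension group $D$,
any countable torsion abelian group $T$ and any extension of abelian groups
\[ 0\to T\to H\to D\to0. \]
Declare a non-zero element of $H$ positive when its image in $D$ is
positive and non-zero, and fix one such element $u$.
We prove that $(H,H^+,u)$ is the ordered group of coinvariants of
a free minimal action of $\Gamma$ on the Cantor set, and that
nothing else occurs (Theorem \ref{main}).
Consequently every Cantor minimal $\Z$-system is orbit equivalent to
a free minimal $\Z^d$-system with any prescribed torsion.
We also show that Matui's formula is a special case of a formula
$H^{2d-1}(G,\Z)$, valid for all finite groups $G$ and all $d$
(Theorem \ref{skew}).

The actions are projective limits of subshifts of finite type;
we do not claim that they are expansive.
An unwanted class is killed by rewriting configurations inside large tiles,
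so that its sum over each tile vanishes.
The only obstruction is a congruence, and we remove it by adjoining
a flow with values in $\Z_p$. This is where torsion is created.
Several ideas are borrowed.
Tilings are combined with gluing properties of subshifts in \cite{FT}.
Lemma \ref{product} uses homotopies of block maps in the spirit of \cite{PS}.
Our null functions and Lemma \ref{conserve} are modelled on
null Lagrangians and conservation laws in the calculus of variations,
and the passage to the limit is an intertwining argument of Elliott's type.

\section{Coinvariants of certain subshifts}

In this section and the next, $\Gamma$ is a countable torsion-free amenable
group which does not embed in $\Q$.
Thus $\Gamma$ has a non-cyclic finitely generated subgroup,
and it acts freely by right translation on its non-empty finite subsets.

A statement holds for all \emph{sufficiently invariant} $V$
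if, for some finite $K\subset\Gamma$ and $\varepsilon>0$, it holds for all
finite $V\subset\Gamma$ with $|KV\setminus V|<\varepsilon|V|$.
The symbol $o(|V|)$ refers to this limit, and is always uniform in
the points of the space.
Functions on zero-dimensional spaces are locally constant, and
measures are probability measures.
A coboundary is a finite sum of functions $g-g\circ\gamma$,
and $f\sim f'$ means that $f-f'$ is a coboundary.
We put $f_V=\sum_{\gamma\in V}f\circ\gamma$.

We need the almost finiteness of free actions.
For $\Z^d$ it is proved in \cite[Lemma 6.3]{M2}, and in general
it is due to Glasner and Liu \cite[Theorem E]{GL}.
For the formulation below, see \cite[Theorem 10.2]{K}.

\begin{thm}\label{castle}
Suppose that $\Gamma$ acts freely on a compact metrizable
zero-dimensional space $Y$.
There exist finitely many clopen sets $B_i$ and finite sets $V_i\ni e$,
as invariant as desired, such that the sets $\gamma B_i$ $(\gamma\in V_i)$
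partition $Y$.
\end{thm}

We call such a partition a castle.
For each $y\in Y$, the \emph{tiles} $V_i\gamma$ with $\gamma y\in B_i$
partition $\Gamma$. For every function $f$ we have
\begin{equation}\label{base}
f\sim\sum_i1_{B_i}f_{V_i}.
\end{equation}

The shift action on configurations over a finite alphabet is
$(\gamma x)(\gamma')=x(\gamma'\gamma)$.
Let $W\ni e$ be a finite symmetric subset of $\Gamma$.
It is a \emph{window} for a function $f$ if $f(x)$ depends only on $x|W$.
It is a window for a subshift $X$ if a configuration lies in $X$ as soon as
it agrees on each $W\gamma$ with some point of $X$.
A subshift is of finite type when it has a window.

Let $W$ be a window for $X$ and $f$, and put
$V^\circ=\{\gamma:W\gamma\subset V\}$.
Then $W\gamma$ meets $V^\circ$ only if $\gamma\in V$.
This has a consequence that we use often.
If the sets $V_i$ are disjoint and $z_i\in X$ equals $x\in X$
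off $V_i^\circ$, then all these modifications can be made at once.
The resulting point $z$ lies in $X$, and $f(\gamma z)$ equals $f(\gamma z_i)$
for $\gamma\in V_i$ and $f(\gamma x)$ for $\gamma\notin\bigcup V_i$.

Two points $x,y\in X$ are homoclinic if they differ at finitely many sites.
In that case we set
\[ \Delta_{x,y}(f)=\sum_{\gamma\in\Gamma}(f(\gamma y)-f(\gamma x)). \]
The sum is finite and vanishes on coboundaries.
Let $L(X)\subset\Hom(\Coinv(X),\Z)$ be the group generated by
all $\Delta_{x,y}$, and let $R(X)\subset\Coinv(X)$ be their common kernel.
It contains $[1]$ and all torsion elements.

We say that a non-empty subshift of finite type $X$ is \emph{flexible}
if it has the following properties.
\begin{itemize}
\item[(a)] Every homoclinic class is dense.
\item[(b)] For $x,y\in X$ and finite $V$, some $z\in X$ equals $x$ off $V$
and equals $y$ at all but $o(|V|)$ sites of $V$.
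\item[(c)] $\Z[1]$ has finite index in $R(X)$.
\end{itemize}
By (c), the torsion subgroup of $\Coinv(X)$ is finite.
A function on $X$ which is invariant under an infinite subgroup is constant
on homoclinic classes, and hence constant by (a).

Suppose that $X'$ is a subshift of a product $X\times Y$.
Call a function $g$ on $X'$ \emph{null} if $\Delta(g)=0$ for all
homoclinic pairs with equal $X$-coordinates.
Coboundaries and functions of the $X$-coordinate are null.
The quotient of $\Coinv(X')$ by the null classes is a countable subgroup of
a product of copies of $\Z$, so it is free by Specker's theorem
\cite[Theorem 19.2]{F}.
Hence \emph{the null classes form a direct summand with free complement}.
This summand contains $R(X')$.

For $s\neq e$, let
\[ M_s=\{y\in\{1,\dots,7\}^\Gamma:
y(s\gamma)\neq y(\gamma)\text{ for all }\gamma\}. \]
The element $s$ has no fixed point in $M_s$, so
$\Gamma$ acts freely on $\prod_{s\neq e}M_s$.
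A castle for this action comes from a finite subproduct.

\begin{lem}\label{product}
Let $X$ be flexible and let $Y$ be a full shift or some $M_s$.
Then $X\times Y$ is flexible, and the projection identifies $\Coinv(X)$ with
the group of null classes in $\Coinv(X\times Y)$.
\end{lem}
\begin{proof}
Every partial configuration which respects the rule of $Y$ extends greedily
to a point of $Y$. This gives (a) and (b) for $Y$, and so for $X\times Y$.

There is an invariant homomorphism $\nu:C(Y,\Z)\to\Z$ with $\nu(1)=1$.
For a full shift, evaluate at a fixed point.
The space $M_s$ is the product, over the cosets $\langle s\rangle\gamma$,
of copies of the space of proper $7$-colourings of $\Z$,
and $\Gamma$ permutes and shifts the factors.
On one factor, take the sum over an orbit of length three minus
the sum over an orbit of length two.
Let $\nu$ be the tensor product of these functionals.
Applying $\nu$ in the second variable shows that
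$\Coinv(X)\to\Coinv(X\times Y)$ is injective.

Let $g\in C(X\times Y,\Z)$ be null.
Call two continuous equivariant maps $\alpha,\beta:Y\times Y\to Y$ compatible
if $Y$ contains every configuration which agrees at each site with
$\alpha(y,y')$ or $\beta(y,y')$.
We claim that $g(x,\alpha(y,y'))\sim g(x,\beta(y,y'))$ in this case.
For finite $F$, let $m_F:X\times Y\times Y\to X\times Y$ keep $x$ and
use $\beta$ on $F$ and $\alpha$ off $F$. Put
\[ D_Fg=\sum_{F'\subset F}(-1)^{|F\setminus F'|}g\circ m_{F'}. \]
The difference of our two functions is the finite sum
$\sum_{F\neq\emptyset}D_Fg$.
Moreover $(D_{F\gamma^{-1}}g)\circ\gamma=D_F(g\circ\gamma)$.
The translates of a non-empty $F$ are distinct, so their total contribution is
\[ \sum_\gamma D_{F\gamma^{-1}}g\sim\sum_\gamma D_F(g\circ\gamma)=0, \]
where the last equality holds because $g$ is null. This proves the claim.

For a full shift the two projections are compatible.
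For $M_s$, define $y''=\beta(y,y')$ in seven rounds.
In round $j$, each site $\gamma$ with $y(\gamma)=j$ receives the least colour
not used at $s^{\pm1}\gamma$ by $y$, by $y'$, or by
the part of $y''$ already defined.
Then $\beta$ is compatible with both projections.
In either case $g(x,y)\sim g(x,y')$.
Applying $\nu$ in the variable $y'$ gives $[g]\in\Coinv(X)$.
It follows that $R(X\times Y)=R(X)$, which gives (c).
\end{proof}
\bigskip

Our second construction divides a class by a prime $p$.
Let $X$ be flexible, and let $f\in C(X,\Z)$ satisfy
\begin{equation}\label{cong}
\delta([f])\in p\Z\quad\text{for all }\delta\in L(X).
\end{equation}
Choose a window $S$ for $X$ and $f$ which generates
a non-cyclic subgroup $\Gamma_0$.
A finitely generated torsion-free group with more than one end is cyclic or
a non-trivial free product \cite{S}, and in the latter case it is not amenable.
So $\Gamma_0$ has one end.
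Groups of linear growth are virtually cyclic \cite{WD}, and so
$\sup_r|S^r|/r=\infty$.

Consider the graph on $\Gamma$ with edge set $E=S\times\Gamma$,
where $(s,\gamma)$ goes from $\gamma$ to $s\gamma$.
Its components are the cosets $\Gamma_0\gamma$.
A flow is a map $J:E\to\Z_p=\Z/p\Z$, and its divergence is
\[ \partial J(\gamma)=\sum_{s\in S}(J(s,\gamma)-J(s,s^{-1}\gamma)). \]
The flows form a full shift. Put $\Omega=X\times\Z_p^E$.
The \emph{defect} of $\omega=(x,J)\in\Omega$ is the function
\[ \rho_\omega(\gamma)=\partial J(\gamma)-f(\gamma x)\in\Z_p. \]
We study the subshift of finite type
\[ X'=\{\omega\in\Omega:\rho_\omega=0\}. \]
Lift $J$ to $\tilde J:E\to\{0,\dots,p-1\}$ and set
$b(x,J)=\sum_s(\tilde J(s,e)-\tilde J(s,s^{-1}))$.
This is a coboundary on $\Omega$.
The function $t=(f-b)/p$ is integer-valued on $X'$, and $p[t]=[f]$ there.

Deleting finitely many edges leaves only finitely many vertices in
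finite components.
Hence we can choose an infinite simple path from each vertex $v$ so that
every edge is used by finitely many of these paths.
Let $r_v$ be the unit flow along this path, so that $\partial r_v=1_v$.
For $F\subset\Gamma$ define a continuous map $\pr_F:\Omega\to\Omega$ by
\[ \pr_F(\omega)=\Bigl(x,\ J-\sum_{v\notin F}\rho_\omega(v)r_v\Bigr). \]
It replaces the defect $\rho_\omega$ by $1_F\rho_\omega$.
In particular $\pr_\emptyset$ retracts $\Omega$ onto $X'$,
and $X'\to X$ is surjective.
Every function $w$ on $\Omega$ satisfies $w=w\circ\pr_K$ for all
large finite $K$.

The fibres of $X'\to X$ are the orbits of the compact group
${\cal Z}=\ker\partial$.
\emph{Finitely supported flows are dense in ${\cal Z}$.}
To see this, take $c\in{\cal Z}$ and a finite set $E_0$ of edges.
Let $c_1$ be the restriction of $c$ to $E_0$ together with all edges touching
a finite component of the graph with $E_0$ deleted.
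Then $\partial c_1$ vanishes on these components and
has sum zero on each coset.
Each coset contains just one infinite component.
So $\partial c_1=\partial c_2$ for a finitely supported $c_2$
vanishing on $E_0$, and $c_1-c_2\in{\cal Z}$ agrees with $c$ on $E_0$.

\begin{lem}\label{glue}
If $(x,J)\in X'$ and $z\in X$ is homoclinic to $x$, then
$z$ lifts to a point of $X'$ homoclinic to $(x,J)$.
Moreover $X'$ satisfies {\rm(a)} and {\rm(b)}.
\end{lem}
\begin{proof}
Suppose that $z=x$ off a finite set $F$, and let $U\supset SF$ be finite.
The function $\gamma\mapsto f(\gamma z)-f(\gamma x)$ is supported in $U$.
We claim that its sum over each component $U'$ of the subgraph induced on $U$
is divisible by $p$.
Let $z'$ equal $z$ on $U'$ and $x$ elsewhere.
On $S\gamma$ it agrees with $z$ if $\gamma\in U'$, and with $x$ otherwise.
Hence $z'\in X$ and the sum is $\Delta_{x,z'}(f)$.
The claim now follows from \eqref{cong}.
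Thus the defect of $(z,J)$ is the divergence of a finitely supported flow,
which proves the first assertion.

Let $(x,J),(y,I)\in X'$.
Choose $z_n\to y$ homoclinic to $x$.
By the first assertion and the density statement above, the closure of
the homoclinic class of $(x,J)$ contains the whole fibre over $z_n$.
Since $\pr_\emptyset(z_n,I)\to(y,I)$, we obtain (a).

For (b), fix $r\geq1$ and put $V_0=\{\gamma:S^{2r+1}\gamma\subset V\}$.
Choose $z\in X$ equal to $x$ off $V_0$ and to $y$ at all but $o(|V|)$
sites of $V_0$.
Let $J_0$ equal $I$ on $S\times V_0$ and $J$ elsewhere.
Take a maximal $N\subset SV_0$ such that the balls $S^r\gamma$
$(\gamma\in N)$ are disjoint, and put $U=S^{2r}N$.
Then $SV_0\subset U\subset V$ and $|N|\leq|V|/|S^r|$.
The defect of $(z,J_0)$ is
\[ \rho(\gamma)=\partial(J_0-J)(\gamma)-(f(\gamma z)-f(\gamma x)). \]
It is supported in $U$ and, by the claim, has sum zero on each component of $U$.
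It vanishes at $\gamma$ if $S\gamma\subset V_0$ and $z=y$ on $S\gamma$.
Hence $|\supp\rho|=o(|V|)$.

Using at most $|N|$ paths in $U$ of length at most $4r+1$,
connect the points of $N$ within each component of $U$.
Join each point of $\supp\rho$ to $N$ by a path in $U$ of length at most $2r$.
Then $\rho=\partial c$ for a flow $c$ supported on these paths, which have
at most
\[ \frac{4r+1}{|S^r|}|V|+o(|V|) \]
edges. The point $(z,J_0-c)$ lies in $X'$ and equals $(x,J)$ off $V$.
Since $(4r+1)/|S^r|$ can be made arbitrarily small, (b) follows.
\end{proof}

Let $w$ be a function on $\Omega$ which vanishes on $X'$, and
choose a finite $K$ with $w=w\circ\pr_K$.
Then $w(\gamma\omega)=0$ unless $\gamma\in K^{-1}\supp\rho_\omega$.
So, when $\rho_\omega$ has finite support, we may define
\[ \Phi_w(\omega)=\sum_{\gamma\in\Gamma}w(\gamma\omega). \]

\begin{lem}\label{conserve}
Let $M$ be an abelian group, and let $w:\Omega\to M$ be a null function
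vanishing on $X'$.
\begin{enumerate}
\item There is a homomorphism $\lambda:\Z_p\to M$ such that
$\Phi_w(\omega)=\lambda(\sum_v\rho_\omega(v))$.
\item If $M=\Z/p^j\Z$, then $w(\omega)-\lambda(\rho_\omega(e))$ is
a finite sum of functions $g-g\circ\gamma$ with $g$ vanishing on $X'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $w$ is null, adding a finitely supported flow to $J$
does not change $\Phi_w(x,J)$.
For a fixed defect, $\Phi_w$ is continuous.
By the density statement it is therefore a function $\Phi(x,\rho)$ of
$x$ and the defect alone.
Furthermore $\Phi(x,\rho+a1_v)$, for $a\in\Z_p$, does not change when
$v$ moves in its coset.
In particular the locally constant function $x\mapsto\Phi(x,a1_e)$ is
$\Gamma_0$-invariant. Hence it is a constant $\lambda(a)$.

It suffices to prove
\[ \Phi(x,\rho+a1_v)=\Phi(x,\rho)+\lambda(a), \]
as this gives both the additivity of $\lambda$ and the formula.
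Put $w_1=w_{K^{-1}\supp\rho}$ and $w_2=w_{K^{-1}}$.
Choose finite sets $K_1\supset\supp\rho$ and $K_2\ni e$ with
$w_i=w_i\circ\pr_{K_i}$.
Let $\omega$ lie over $x$ and have defect $\rho+a1_v$.
For all but finitely many $v$, we have
$\Phi_w(\omega)=w_1(\omega)+w_2(v\omega)$, and the points
$\pr_{K_1}(\omega)$ and $\pr_{K_2}(v\omega)$ have defects $\rho$ and $a1_e$.
The two terms are then $\Phi(x,\rho)$ and $\lambda(a)$.
This is enough, because $v$ may be moved in its infinite coset.

(2) After subtracting $\lambda(\rho_\omega(e))$ we may assume $\Phi_w=0$.
Say that a function $g:\Omega\to M$ has degree at most $n$ if it is killed by
every product of $n+1$ operators $g\mapsto g(x,J+c)-g(x,J)$, $c\in\Z_p^E$.
The augmentation ideal of a finite $p$-group over $\Z/p^j\Z$ is nilpotent,
so $w$ has degree at most $n$ for some $n$.
This bound is preserved under composition with the shifts and with
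the maps $\pr_F$, which are affine in $J$.

For finite $F$ put
\[ w^F=\sum_{F'\subset F}(-1)^{|F\setminus F'|}w\circ\pr_{F'}. \]
Then $w=\sum_{F\subset K}w^F$, and each $w^F$ has degree at most $n$.
The value $w^F(\omega)$ is the iterated difference of $w$ at
$\pr_\emptyset(\omega)$ in the directions $\rho_\omega(v)r_v$, $v\in F$.
So it vanishes unless $|F|\leq n$ and $F\subset\supp\rho_\omega$.

Suppose that $w(\omega)=0$ whenever $|\supp\rho_\omega|<k$.
This holds for $k=1$, and it implies $w^F=0$ for $|F|<k$.
Fix a set ${\cal F}$ of representatives for the $k$-element subsets of $\Gamma$
modulo right translation.
In the expansion of $w$, replace each $w^F$ with $|F|=k$ by $w^F\circ\gamma$,
where $F\gamma\in{\cal F}$.
The new function $w'$ differs from $w$ by a sum of the required kind.
It has degree at most $n$, and $\Phi_{w'}=0$.
If $|\supp\rho_\omega|\leq k$, then $w'(\omega)=0$ unless
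$\supp\rho_\omega\in{\cal F}$.
In the latter case no other translate of $\supp\rho_\omega$ lies in ${\cal F}$,
so $w'(\omega)=\Phi_{w'}(\omega)=0$ as well.
Thus $w'$ satisfies our assumption with $k+1$ in place of $k$.
After $n$ steps every term of the expansion is zero.
\end{proof}

These lemmas determine the coinvariants of $X'$.

\begin{thm}\label{root}
The subshift $X'$ is flexible, and $L(X')$ restricts onto $L(X)$.
The natural map
\[ (\Coinv(X)\oplus\Z t)/\langle pt-[f]\rangle\to\Coinv(X') \]
is injective, and its image is a direct summand with free complement.
\end{thm}
\begin{proof}
We first show that the image is the group of null classes.
The function $t$ is null, since $pt=f-b$.
Conversely, let $g\in C(X',\Z)$ be null.
Over the ring $\Z[1/p,e^{2\pi\sqrt{-1}/p}]$, it is a finite sum of
eigenfunctions for characters of ${\cal Z}$.
The trivial character contributes the average $\bar g\in C(X,\Z[1/p])$.

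If $\chi$ is a character and $c\in{\cal Z}$ has finite support, then
$\chi(\gamma c)=1$ for all but finitely many $\gamma$.
Such $c$ are dense and $\Gamma$ is torsion-free, so
$\Gamma$ acts freely on the non-trivial characters.
By translating eigenfunctions, we get $g-\bar g\sim\sum_ig_i$,
where the $g_i$ are eigenfunctions for non-trivial characters $\chi_i$
in distinct orbits.
This sum is null. So for finitely supported $c\in{\cal Z}$,
\[ \sum_i\sum_\gamma(\chi_i(\gamma c)-1)\,g_i\circ\gamma=0. \]
The terms belong to distinct characters, and therefore vanish separately.
Choosing $c$ with $\chi_i(c)\neq1$, we find $g_i=0$.
Our ring has $\Z[1/p]$ as a direct summand, so $g\sim\bar g$ over $\Z[1/p]$.
Hence
\[ p^jg=h+\beta\quad\text{on }X' \]
for some $j\geq1$, some $h\in C(X,\Z)$ and an integral coboundary $\beta$,
which we extend to a coboundary on $\Omega$.

Apply Lemma \ref{conserve} to $h+\beta$ modulo $p^j$, and
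write $\lambda(a)=kp^{j-1}a$.
Since $\rho_\omega(e)\equiv b-f$ modulo $p$, we obtain
an integral coboundary $\beta'$ vanishing on $X'$ and
a function $g'\in C(\Omega,\Z)$ such that
\[ h+\beta-kp^{j-1}(b-f)-\beta'=p^jg'. \]
The left-hand side is null, and hence so is $g'$.
By Lemma \ref{product}, its class comes from $\Coinv(X)$.
On $X'$ the equation says that $g+kt=g'$.
Thus $[g]$ lies in the image, as required.

For injectivity, suppose that $h+kt=\beta$ on $X'$, where $h\in C(X,\Z)$,
$k\in\Z$ and $\beta$ is an integral coboundary on $\Omega$.
The function $w=ph+k(f-b)-p\beta$ is null and vanishes on $X'$.
As $\Hom(\Z_p,\Z)=0$, Lemma \ref{conserve} (1) gives $\Phi_w=0$.
At a point with defect $1_e$ we have $\Phi_w\equiv-k$ modulo $p$.
So $p$ divides $k$, and we may assume $k=0$.
Then $\Phi_{h-\beta}=0$, and by Lemma \ref{conserve} (2) the function $h$ is
a coboundary modulo $p^j$ on $\Omega$ for every $j$.
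Restricting to $X\times\{0\}$, we get $[h]\in p^j\Coinv(X)$ for every $j$.
On the other hand, averaging the equation $h=\beta$ over ${\cal Z}$ shows that
$[h]\in\Coinv(X)$ is killed by a power of $p$.
The torsion subgroup of $\Coinv(X)$ is finite, so $[h]=0$.

By Lemma \ref{glue}, $L(X')$ restricts onto $L(X)$.
Hence $R(X')\cap\Coinv(X)=R(X)$.
Since $R(X')\subset\Coinv(X)+\Z[t]$, the index of $R(X)$ in $R(X')$
is at most $p$.
This gives (c), while (a) and (b) were shown in Lemma \ref{glue}.
\end{proof}

\section{Projective limits of flexible subshifts}

Recall that a dimension group is a countable, directed, unperforated
ordered abelian group with the Riesz interpolation property.
It is simple if every non-zero positive element is an order unit.
We write $T(H)$ for the torsion subgroup of $H$.
Here is our main result.

\begin{thm}\label{main}
Let $\Gamma$ be a countable torsion-free amenable group which does not embed
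in $\Q$, for example $\Z^d$ with $d\geq2$.
For an ordered abelian group $(H,H^+)$ and $u\in H^+\setminus\{0\}$,
the following are equivalent.
\begin{enumerate}
\item $(H,H^+,u)\cong(\Coinv(X),\Coinv(X)^+,[1])$ for some free minimal action
of $\Gamma$ on the Cantor set $X$.
\item $H$ is countable, the group $D=H/T(H)$ with the quotient order is
a non-cyclic simple dimension group, and
$H^+\setminus\{0\}$ is the preimage of $D^+\setminus\{0\}$.
\end{enumerate}
\end{thm}

Among amenable groups, neither hypothesis on $\Gamma$ can be dropped.
A finite subgroup of order $n$ has a clopen fundamental domain in
any free action, which makes $[1]$ divisible by $n$.
For a subgroup of $\Q$, the coinvariants are an inductive limit of
coinvariants of $\Z$-actions, and so are torsion-free.

The substance of the theorem is the implication (2)$\Rightarrow$(1).
We begin with two lemmas on a flexible subshift $X$.

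\begin{lem}\label{switch}
\begin{enumerate}
\item Every non-empty clopen set $O\subset X$ has positive mass for
some invariant measure.
\item Let $g:X\to\R^k$ and $\tau=\Delta_{y,y'}(g)$.
There is a finite $K$ such that, for all $x\in X$ and $\gamma\in\Gamma$,
some $z,z'\in X$ equal $x$ off $K\gamma$ and satisfy $\Delta_{z,z'}(g)=\tau$.
\item If $\tau\neq0$, then $\int g\,d\mu$ is not the same for
all invariant measures $\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
By (a), a finite modification takes any given $x$ into $O$.
As $X$ is of finite type, the same modification works near $x$.
By compactness there is a finite $K\ni e$ such that
every point can be taken into $O$ by a modification within $K$.
Let $W$ be a window for $X$ and $1_O$, and take a maximal $N\subset\Gamma$
such that the sets $WK\gamma$ $(\gamma\in N)$ are disjoint.
Finitely many left translates of $N$ cover $\Gamma$, so
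$|N\cap V|/|V|$ is bounded away from zero for sufficiently invariant $V$.
Simultaneous modifications give a point $z$ with $\gamma z\in O$
for all $\gamma\in N$.
A limit of F\o lner averages along its orbit proves (1).

For (2), let $W$ be a window for $X$ and $g$, and suppose $y=y'$ off
a finite set $F$.
Let $O$ consist of the points which agree with $y$ on $W^2F$, and
take $K\supset F$ as above.
Modify $x$ within $K$ to $z\in O$, and then write $y'$ on $F$ to obtain $z'$.
This settles the case $\gamma=e$, and the general case follows by translation.

Finally, making the modifications of (2) along a set $N$ as above gives
$z,z'$ with $g_V(z')-g_V(z)=|N\cap V|\tau+o(|V|)$. This proves (3).
\end{proof}

Let $A\ni[1]$ be a finitely generated subgroup of $\Coinv(X)$.
In the affine space of homomorphisms $A\to\R$ sending $[1]$ to $1$,
let $P(A)$ be the compact convex set of those given by invariant measures.
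Put $L(A)=\{\delta|A:\delta\in L(X)\}$.
By \emph{coordinates} for $A$ we mean a function
$\ff=(f_1,\dots,f_k):X\to\Z^k$ such that
$[1],[f_1],\dots,[f_k]$ lie in $A$ and form a basis of $A\otimes\Q$.
Evaluation at $\ff$ identifies the affine space with $\R^k$, and
$L(A)$ with a subgroup of $\Z^k$.
By (c) this subgroup has finite index.
By Lemma \ref{switch} (3), $P(A)$ then lies in no hyperplane,
so its interior $\Int P(A)$ is non-empty.

\begin{lem}\label{fill}
Fix a window $W$ for $X$ and $\ff$, and a compact set $C\subset\Int P(A)$.
If $V$ is sufficiently invariant, $x\in X$ and
\[ v\in(\ff_V(x)+L(A))\cap|V|C, \]
then some $z\in X$ equals $x$ off $V^\circ$ and satisfies $\ff_V(z)=v$.
\end{lem}
\begin{proof}
We may assume $k\geq1$.
Take a compact convex $C'\subset\Int P(A)$ with $C\subset\Int C'$.
Let ${\cal T}$ be a finite symmetric generating set of $L(A)$ consisting of
vectors $\Delta_{y,y'}(\ff)$.
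For finite $U$ and $\tau\in{\cal T}$, let $\Xi(U,\tau)$ be the set of
vectors $a$ such that both $a$ and $a+\tau$ have the form $\ff_U(z)$ with
$z\in X$ equal to $x$ off $U^\circ$.
It is contained in $\ff_U(x)+L(A)$.

We claim that $|U|C'\subset\conv\Xi(U,\tau)$ for sufficiently invariant $U$,
uniformly in $x$.
Let $\xi$ be a linear functional of norm one.
Integration against a maximizing measure shows that
$\xi(\ff_U(y))\geq|U|\max_{P(A)}\xi$ for some $y\in X$.
By (b), applied to $U^\circ$, some $z$ equals $x$ off $U^\circ$ and has
$\ff_U(z)=\ff_U(y)+o(|U|)$.
Applying Lemma \ref{switch} (2) to $z$ inside $U^\circ$, we find
a point of $\Xi(U,\tau)$ at bounded distance from $\ff_U(z)$.
Since $\max_{P(A)}\xi-\max_{C'}\xi$ has a positive lower bound independent
of $\xi$, the claim follows by separation.

By Theorem \ref{castle}, we can fix a tiling of $\Gamma$ by right translates of
finitely many sets for which the claim holds.
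The tiles $U_1,\dots,U_n$ contained in $V$ cover all but $o(|V|)$ of its points.
Assign elements $\tau_i\in{\cal T}$ to them cyclically, and put
$v'=v-\ff_{V\setminus\bigcup U_i}(x)$.
For sufficiently invariant $V$,
\[ v'\in\Bigl(\sum_i|U_i|\Bigr)C'\subset\sum_i\conv\Xi(U_i,\tau_i). \]
By the Shapley--Folkman lemma, in such a representation all but $k$ of
the summands can be taken from the sets $\Xi(U_i,\tau_i)$ themselves.
So there are $a_i\in\Xi(U_i,\tau_i)$ such that $v'-\sum a_i$ is bounded
independently of $V$, $x$ and $v$.
This vector lies in $L(A)$, so it is a sum of a bounded number of
elements of ${\cal T}$.
When $n$ is large, we can therefore replace some $a_i$ by $a_i+\tau_i$ to make
the sum exactly $v'$.
Now perform the corresponding modifications in all the $U_i^\circ$.
\end{proof}
\bigskip

Fix $(H,H^+,u)$ satisfying (2), and write $h>0$ for $h\in H^+\setminus\{0\}$.
Let $\Sigma$ be the compact convex set of states, that is,
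positive homomorphisms $\sigma:H\to\R$ with $\sigma(u)=1$.
They are the same as the states of $D$.
We use three standard facts (\cite{EHS}, \cite[Chapters 3, 4 and 14]{G}).
\begin{itemize}
\item $h>0$ if and only if $\sigma(h)>0$ for all $\sigma\in\Sigma$.
\item The functions $\sigma\mapsto\sigma(h)$ are uniformly dense among
the continuous affine functions on $\Sigma$.
\item $D$ is a unital inductive limit of a sequence of groups $\Z^n$ with
the coordinatewise order and with order units.
\end{itemize}

A \emph{stage} is a triple $(X,A,\theta)$, where $X$ is flexible,
$A\ni[1]$ is a finitely generated subgroup of $\Coinv(X)$, and
$\theta:\Coinv(X)\to H$ is a homomorphism with torsion-free kernel such that
\[ \theta([1])=u\quad\text{and}\quad
\sigma\theta|A\in\Int P(A)\ \text{ for all }\sigma\in\Sigma. \]
A \emph{refinement} of it is a stage $(X',A',\theta')$ with
a continuous equivariant map $\pi:X'\to X$, not necessarily surjective,
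such that $\pi^*(A)\subset A'$ and $\theta'\pi^*=\theta$ on $A$.
Refinements can be composed.
We shall often add to $\theta$ a homomorphism $a\mapsto\delta(a)h$ with
$\delta\in L(X)$ and $h\in H$.
This changes nothing on $[1]$ or on torsion elements,
so the kernel remains torsion-free.
In the next four lemmas, $(X,A,\theta)$ is a stage.

\begin{lem}\label{enlarge}
For every finitely generated $A'$ with $A\subset A'\subset\Coinv(X)$,
there is a stage $(X,A',\theta')$ with $\theta'=\theta$ on $A$.
\end{lem}
\begin{proof}
The map $A\to D$ induced by $\theta$ factors unitally through a term $\Z^n$ of
the inductive system.
The space $\Sigma$ is the projective limit of the state spaces of these terms.
By compactness, after passing to a later term, all states of $\Z^n$
pull back to $\Int P(A)$.
Let $q_1,\dots,q_n$ be the pull-backs of the extreme ones. Then
\[ \sigma\theta|A=\sum_it_i(\sigma)q_i, \]
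where the $t_i$ are non-negative continuous affine functions with sum $1$.
Restriction maps the convex body $P(A')$ onto $P(A)$, and hence
its interior onto $\Int P(A)$.
Lift $q_i$ to $q_i'\in\Int P(A')$ and put
$\psi(\sigma)=\sum_it_i(\sigma)q_i'$.
The set $\psi(\Sigma)$ is compact and lies in $\Int P(A')$.

Since $L(A')$ has full rank, there are $\delta_1,\dots,\delta_m\in L(X)$
which vanish on $A$ and induce a basis of $\Hom(A'/A,\R)$.
On $A'$ we can write
$\psi(\sigma)-\sigma\theta=\sum_jc_j(\sigma)\delta_j$
with continuous affine functions $c_j$.
Choose $h_j\in H$ with $\sigma(h_j)$ uniformly close to $c_j(\sigma)$, and
set $\theta'=\theta+\sum_j\delta_j(\cdot)h_j$.
\end{proof}

\begin{lem}\label{onto}
For $h\in H$ and $s\in\Gamma\setminus\{e\}$, there is a refinement such that
$h\in\theta'(A')$ and $s$ has no fixed point in $X'$.
\end{lem}
\begin{proof}
Take an integer $n>\max_\sigma|\sigma(h)|$ and put
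$X'=X\times M_s\times\{-n,\dots,n\}^\Gamma$.
Let $g$ be the value of the last component at $e$, and put $A'=A+\Z[g]$.
Changing this value from $0$ to $1$ gives $\delta\in L(X')$ which
vanishes on $\Coinv(X)$ and has $\delta([g])=1$.
Product measures show that $P(A')=P(A)\times[-n,n]$.
By Lemma \ref{product}, extend $\theta$ by zero on a free complement to
a homomorphism $\theta_0$.
Then $\theta'=\theta_0+\delta(\cdot)(h-\theta_0([g]))$ has
the required properties.
\end{proof}

\begin{lem}\label{pure}
There is a refinement such that every homomorphism
$A'\cap\ker\theta'\to\Z$ is the restriction of an element of $L(X')$.
\end{lem}
\begin{proof}
The group $N=A\cap\ker\theta$ is free of finite rank.
We have $N\cap R(X)=0$, by (c) and because $u$ has infinite order.
So the restrictions of $L(X)$ form a subgroup of some finite index $i$
in $\Hom(N,\Z)$.
Suppose $i>1$.
Then there are a prime $p$ and $[f]\in N\setminus pN$ satisfying \eqref{cong}.

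If $[f]=pa$ for some $a\in\ker\theta$, put $X'=X$ and $\theta'=\theta$.
Otherwise let $X'$ be as in Theorem \ref{root} and put $a=[t]$.
Extend $\theta$ to $\theta'$ by sending $a$ and the free complement to zero.
The kernel is the direct sum of that complement and
\[ (\ker\theta\oplus\Z a)/\langle pa-[f]\rangle. \]
The torsion of the latter group embeds in its quotient $\Z_p$ by $\ker\theta$.
If it were non-zero, we would have $p(a-a')=0$ for some $a'\in\ker\theta$,
and so $[f]=pa'$. Thus $\ker\theta'$ is torsion-free.

In both cases put $A'=A+\Z a$.
Invariant measures lift along the surjection $X'\to X$ by amenability,
so restriction identifies $P(A')$ with $P(A)$. Hence we have a refinement.
The group $N'=A'\cap\ker\theta'=N+\Z a$ contains $N$ with index $p$, and
$L(X')$ restricts onto $L(X)$.
So the new index is $i/p$, and we conclude by induction.
\end{proof}

\begin{lem}\label{kill}
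Let $a\in A$ satisfy $\theta(a)>0$.
There is a refinement such that $\pi^*$ vanishes on $A\cap\ker\theta$ and
$\pi^*(a)$ has positive integral for every invariant measure on $X'$.
\end{lem}
\begin{proof}
We may assume that $(X,A,\theta)$ itself has the property in Lemma \ref{pure}.
Choose coordinates $\ff=(\ff',\ff''):X\to\Z^l\times\Z^m$ for $A$ such that
$\ff'$ represents a basis of $N=A\cap\ker\theta$.
Then $L(A)$ projects onto $\Z^l$.
Identify $\R^m$ with $\{0\}\times\R^m$.
The group $L_0=L(A)\cap\R^m$ is a lattice in $\R^m$, and
\[ Q=\{\sigma\theta|A:\sigma\in\Sigma\} \]
is a compact convex subset of $\R^m\cap\Int P(A)$.
Let $C$ be its closed $\eta$-neighbourhood in $\R^{l+m}$, with $\eta>0$
so small that $C\subset\Int P(A)$ and every element of $C$ is positive on $a$.
Let $W$ be a window for $X$, for $\ff$, and for representatives of
a finite generating set of $A$. Put
\[ \Pi(V,x)=(\ff_V(x)+L(A))\cap\R^m\cap|V|C. \]
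This is the part of a coset of $L_0$ which lies in $|V|C$.
Hence, when $|V|$ is large, the following hold for all $x$.
\begin{itemize}
\item[(i)] Every point of $C\cap\R^m$ is within $\eta/2$ of $\Pi(V,x)/|V|$.
\item[(ii)] The differences of elements of $\Pi(V,x)$ generate $L_0$.
\end{itemize}

We now define $\pi$.
Take a finite product $Y$ of subshifts $M_s$ with a castle $(V_i,B_i)$
whose shapes satisfy (i), (ii) and the conclusion of Lemma \ref{fill}.
For each $i$ and each pattern $x|WV_i$, list modifications of $x$ within
$V_i^\circ$ whose values of $\ff_{V_i}$ make up exactly the set $\Pi(V_i,x)$.
Their admissibility and these values depend only on that pattern.
Allowing repetitions, index all the lists by one finite set $\Lambda$.
Put $X'=X\times Y\times\Lambda^\Gamma$, which is flexible by
Lemma \ref{product}.
Given $(x,y,\ell)\in X'$, modify $x$ in each tile $V_i\gamma$ of $y$
according to the entry $\ell(\gamma)$ of the list for $(\gamma x)|WV_i$.
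The result is $\pi(x,y,\ell)\in X$, and $\pi$ is continuous and equivariant.

Regard the $B_i$ as subsets of $X'$. By \eqref{base},
\[ \ff\circ\pi\sim\sum_i1_{B_i}\cdot(\ff_{V_i}\circ\pi), \]
and $\ff_{V_i}\circ\pi$ takes values in $\R^m\cap|V_i|C$ on $B_i$.
Thus $\pi^*(N)=0$.
Also, the compact convex set $P'$ of integrals of $\ff\circ\pi$ against
invariant measures lies in $C\cap\R^m$.
So $\pi^*(a)$ has positive integrals.
Given $c\in C\cap\R^m$, by (i) we can choose the labels so that
the average of $\ff\circ\pi$ over every tile is within $\eta/2$ of $c$.
F\o lner averaging gives a point of $P'$ within $\eta/2$ of $c$.
Comparing support functions, we see that $P'$ contains
the $\eta/2$-neighbourhood of $Q$ in $\R^m$.
In particular $\ff''\circ\pi$ gives coordinates for $A'=\pi^*(A)$,
and in these coordinates $Q\subset\Int P(A')$.

It remains to find $\theta'$ with torsion-free kernel and
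$\theta'\pi^*=\theta$ on $A$.
Let $\pi_0:X'\to X$ be the projection.
By Lemma \ref{product} there is $\theta_0$ with torsion-free kernel and
$\theta_0\pi_0^*=\theta$.
If $W$ is a window for $g$, then on $B_i$ we have
\[ g_{V_i}\circ\pi-g_{V_i}\circ\pi_0=\Delta_{x,z}(g), \]
where $z$ is obtained from $x$ by the modification in the single tile $V_i$.
The right-hand side depends only on $g$, the pattern $x|WV_i$ and
the label $\ell(e)$.
By \eqref{base}, $(\pi^*-\pi_0^*)|A$ is therefore a finite sum of maps
$\delta(\cdot)[1_O]$ with $\delta\in L(A)$ and $O$ clopen.
Choose a basis of $L(A)$ consisting of a basis $(\delta_j)$ of $L_0$ and
lifts $(\delta'_i)$ of the standard basis of $\Z^l$. Then
\[ (\theta_0\pi^*-\theta)|A
=\sum_i\delta'_i(\cdot)h'_i+\sum_j\delta_j(\cdot)h_j \]
for some $h'_i,h_j\in H$.
The left-hand side vanishes on $N$, so all $h'_i$ are zero.

Changing the label of one tile changes the total sum of $\ff\circ\pi$ by
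a difference of two elements of a set $\Pi(V_i,x)$,
and every such difference occurs.
By (ii), there are $\tilde\delta_j\in L(X')$ with
$\tilde\delta_j\pi^*=\delta_j$ on $A$.
We may now take $\theta'=\theta_0-\sum_j\tilde\delta_j(\cdot)h_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with a remark on free actions.
If $g\in C(X,\Z)$ has positive integral for every invariant measure,
then $g_V>0$ everywhere for sufficiently invariant $V$;
otherwise a limit of F\o lner averages would give a contradiction.
By Theorem \ref{castle} and \eqref{base}, it follows that $[g]\in\Coinv(X)^+$.

(1)$\Rightarrow$(2).
This direction is essentially known (see \cite{M3}), and the argument is short.
By minimality and the remark, $\Coinv(X)^+\setminus\{0\}$ consists of
the classes all of whose integrals are positive.
This condition depends only on the image in $D$, and
it shows that $D$ is simple and unperforated.
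For interpolation it suffices to treat strict inequalities
$[g_j]<[h_k]$, $j,k\in\{1,2\}$.
Take a castle with $(g_j)_{V_i}<(h_k)_{V_i}$ for all $i,j,k$.
Then the class of $\sum_i1_{B_i}\max_j(g_j)_{V_i}$ interpolates.
A strictly decreasing sequence of non-empty clopen sets gives
a strictly decreasing sequence in $D^+$, so $D$ is not cyclic.

(2)$\Rightarrow$(1).
The one-point subshift, with $A=\Z$ and $\theta(1)=u$, is a stage.
Starting from it, apply Lemmas \ref{enlarge}, \ref{onto} and \ref{kill}
repeatedly to obtain successive refinements $(X_n,A_n,\theta_n)$.
By a diagonal enumeration we can meet the following countably many requirements.
\begin{itemize}
\item Each element of each $\Coinv(X_n)$ is carried into some $A_m$.
\item Each element of each $A_n\cap\ker\theta_n$ is carried to zero.
\item Each $a\in A_n$ with $\theta_n(a)>0$ is carried to a class
all of whose integrals are positive.
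\item Each $h\in H$ lies in some $\theta_n(A_n)$, and
each $s\neq e$ has no fixed point in some $X_n$.
\end{itemize}
Let $X$ be the projective limit of the $X_n$.
It is non-empty, compact, metrizable and zero-dimensional,
and the action on it is free.
By compactness $C(X,\Z)=\varinjlim C(X_n,\Z)$, even though
the connecting maps need not be surjective. Hence
\[ \Coinv(X)=\varinjlim\Coinv(X_n)=\varinjlim A_n, \]
and the maps $\theta_n|A_n$ induce an isomorphism $\theta:\Coinv(X)\to H$ with
$\theta([1])=u$.
If $\theta(a)>0$, then $a$ has positive integrals,
and so $a\in\Coinv(X)^+$ by the remark.

Conversely, let $O\subset X$ be non-empty and clopen.
For large $n$ it is the preimage of a non-empty clopen set $O_n\subset X_n$
with $[1_{O_n}]\in A_n$.
Evaluation at this class is a non-negative affine function on $P(A_n)$,
and it is not identically zero by Lemma \ref{switch} (1).
So it is positive on the interior.
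Thus $\sigma\theta([1_O])>0$ for all $\sigma$, that is, $\theta([1_O])>0$.
This proves that $\theta$ is an order isomorphism.
It also shows that every invariant measure on $X$ has full support.
Every non-empty closed invariant set carries an invariant measure,
so the action is minimal.
Being infinite and minimal, $X$ has no isolated points, and is a Cantor set.
\end{proof}

\section{Examples}

The states of $\Coinv(X)$ correspond to the invariant measures on $X$.
A countable torsion-free abelian group which is not cyclic embeds densely
in $\R$, and thereby becomes a simple dimension group with a unique state.
Theorem \ref{main} therefore gives the following.

\begin{cor}
Let $\Gamma$ be as in Theorem \ref{main}.
A countable abelian group $H$ is the group of coinvariants of
a free minimal action of $\Gamma$ on the Cantor set if and only if
$H/T(H)$ is neither $0$ nor $\Z$.
The action can be chosen uniquely ergodic.
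In particular, taking $H=\Q\oplus T$, every countable torsion abelian group $T$
occurs as the torsion subgroup.
\end{cor}

By \cite{GMPS}, two minimal Cantor actions of finitely generated abelian groups
are orbit equivalent if and only if their coinvariants, modulo the classes
killed by all states, are isomorphic as unital ordered groups.
Applying Theorem \ref{main} to $\Coinv(Y)\oplus T$ for a $\Z$-system $Y$,
we obtain the next statement.

\begin{cor}
Let $d\geq2$ and let $T$ be a countable torsion abelian group.
Every Cantor minimal $\Z$-system is orbit equivalent to
a free Cantor minimal $\Z^d$-system whose coinvariants have
torsion subgroup $T$.
In particular, the invariant of \cite{GMPS} has the same range for
free minimal $\Z^d$-actions as for $\Z$-actions.
\end{cor}
\bigskip

We close with explicit systems.
Let $(X_i,\phi_i)$, $i=1,\dots,d$, be Cantor minimal $\Z$-systems.
Suppose that a finite group $G$, not necessarily abelian, acts freely on each
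$X_i$ by homeomorphisms commuting with $\phi_i$.
The product action of $\Z^d$ descends to a minimal action on the quotient
\[ Z=(X_1\times\dots\times X_d)/G \]
by the diagonal action.
For a related use of group cohomology with extensions of $\Z$-systems,
see \cite{GH}.

\begin{thm}\label{skew}
The torsion subgroup of $\Coinv(Z)$ is isomorphic to $H^{2d-1}(G,\Z)$.
\end{thm}
\begin{proof}
The action of $G$ on $X_i$ has a clopen fundamental domain, so
$C_i=C(X_i,\Z)$ is a free $\Z[G]$-module.
The group $K_i=\Coinv(X_i)$ is torsion-free.
By minimality there is an exact sequence of $G$-modules
\[ 0\to\Z\to C_i\xrightarrow{1-\phi_i^*}C_i\to K_i\to0. \]
Summation over $G$ identifies the $G$-coinvariants of
$C_1\otimes\dots\otimes C_d$ with $C(Z,\Z)$.
Hence $\Coinv(Z)\cong M_G$, where $M=K_1\otimes\dots\otimes K_d$.
The kernel of the norm map $M_G\to M$ is the Tate cohomology group
$\hat H^{-1}(G,M)$, which is killed by $|G|$.
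As $M$ is torsion-free, this kernel is the torsion subgroup of $M_G$.

The sequence stays exact after tensoring with a torsion-free $G$-module $M'$.
The module $C_i\otimes M'$ is induced, so its Tate cohomology vanishes. Thus
\[ \hat H^n(G,K_i\otimes M')\cong\hat H^{n+2}(G,M'). \]
Applying this $d$ times gives $\hat H^{-1}(G,M)\cong H^{2d-1}(G,\Z)$.
\end{proof}

To recover the setting of \cite{M1}, take $d=2$ and two minimal skew products
$(x,g)\mapsto(\phi(x),g\xi(x))$ on $X\times G$ and
$(y,h)\mapsto(\psi(y),h\eta(y)^{-1})$ on $Y\times G$,
with $G$ acting by left multiplication.
The coordinate $k=h^{-1}g$ identifies $Z$ with $X\times Y\times G$, and
the generators of $\Z^2$ become
\[ (x,y,k)\mapsto(\phi(x),y,k\xi(x)),\qquad
(x,y,k)\mapsto(x,\psi(y),\eta(y)k). \]
The torsion is $H^3(G,\Z)\cong\Hom(H_2(G,\Z),\Q/\Z)$,
the Schur multiplier of $G$.
For abelian $G$ this is isomorphic to $G\wedge G$, which is Matui's theorem.
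The alternating group $A_5$ gives torsion $\Z_2$, whereas
the quaternion group, although not cyclic, gives none.

\begin{thebibliography}{GMPS}
\bibitem[EHS]{EHS}Effros, E. G.; Handelman, D. E.; Shen, C.-L.;
\textit{Dimension groups and their affine representations},
Amer. J. Math. 102 (1980), 385--407.
\bibitem[FT]{FT}Frisch, J.; Tamuz, O.;
\textit{Symbolic dynamics on amenable groups: the entropy of generic shifts},
Ergodic Theory Dynam. Systems 37 (2017), 1187--1210.
\bibitem[F]{F}Fuchs, L.;
\textit{Infinite abelian groups, Vol. I}, Academic Press, 1970.
\bibitem[GHK]{GHK}G\"ahler, F.; Hunton, J. R.; Kellendonk, J.;
\textit{Torsion in tiling homology and cohomology}, math-ph/0505048.
\bibitem[GMPS]{GMPS}Giordano, T.; Matui, H.; Putnam, I. F.; Skau, C. F.;
\textit{Orbit equivalence for Cantor minimal $\Z^d$-systems},
Invent. Math. 179 (2010), 119--158.
\bibitem[GPS]{GPS}Giordano, T.; Putnam, I. F.; Skau, C. F.;
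\textit{$\Z^2$-dimension groups}, arXiv:2509.26444.
\bibitem[GH]{GH}Glasner, E.; Host, B.;
\textit{Extensions of Cantor minimal systems and dimension groups},
arXiv:1111.0506.
\bibitem[GL]{GL}Glasner, E.; Liu, C.;
\textit{Comparison and almost finiteness for actions of amenable groups},
preprint, arXiv:2609.23702.
\bibitem[G]{G}Goodearl, K. R.;
\textit{Partially ordered abelian groups with interpolation},
Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.
\bibitem[HPS]{HPS}Herman, R. H.; Putnam, I. F.; Skau, C. F.;
\textit{Ordered Bratteli diagrams, dimension groups and topological dynamics},
Internat. J. Math. 3 (1992), 827--864.
\bibitem[K]{K}Kerr, D.;
\textit{Dimension, comparison, and almost finiteness},
J. Eur. Math. Soc. 22 (2020), 3697--3745.
\bibitem[M1]{M1}Matui, H.;
\textit{Torsion in coinvariants of certain Cantor minimal $\Z^2$-systems},
math/0511454.
\bibitem[M2]{M2}Matui, H.;
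\textit{Homology and topological full groups of \'etale groupoids
on totally disconnected spaces},
Proc. London Math. Soc. 104 (2012), 27--56.
\bibitem[M3]{M3}Matui, H.;
\textit{\'Etale groupoids arising from products of shifts of finite type},
Adv. Math. 303 (2016), 502--548.
\bibitem[PS]{PS}Poirier, L.; Salo, V.;
\textit{Contractible subshifts}, arXiv:2401.16774.
\bibitem[P]{P}Putnam, I. F.;
\textit{A $\Z^2$-Bratteli-Vershik model}, lecture slides, May 2020.
\bibitem[S]{S}Stallings, J.;
\textit{Group theory and three-dimensional manifolds},
Yale University Press, 1971.
\bibitem[WD]{WD}Wilkie, A. J.; van den Dries, L.;
\textit{An effective bound for groups of linear growth},
Arch. Math. 42 (1984), 391--396.
\end{thebibliography}
\end{document}
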